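\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability of trimers and arbitrarily large fermion clusters in a flat-band Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We study the bound states of $N$ spin-$\uparrow$ fermions and one spin-$\downarrow$ fermion in
an attractive Hubbard model whose lowest band is flat. We first derive a variational criterion
for the trimer that holds at any attraction $U$. We then show that, in one and two dimensions,
every cluster is bound at first order in $U$ if the Hartree energy of the flat band disperses,
and that nothing beyond the dimer is bound at this order otherwise. Finally we control the full
multiband problem uniformly in $N$. Applied to the flat-band sawtooth lattice, these results
prove that the trimer is stable for every $U>0$, and that there is a single $U_0>0$ below which
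the $(N+1)$-body cluster is stable for every $N$, with a binding energy of at least a constant
times $U/N^3$. The previous evidence for these clusters was numerical and limited to $N\le10$.

\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Few-body bound states decide what a dilute attractive Hubbard gas is made of, and they are among
the rare properties of this model about which exact statements can be made. For two-component
fermions the Pauli principle usually stops the binding at the dimer. The linear chain has no
trimers unless the two components have different masses~\cite{mattis86,orso10}, and a mass-ratio
threshold has been established rigorously for the cubic lattice at strong
coupling~\cite{abdullaev25}. In the one-dimensional continuum, the mass ratio that is needed to
bind $N$ fermions to a single impurity grows as $N^3$~\cite{tononi22}.

A flat band changes this picture even for equal masses. Iskin reduced the multiband three-body
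problem to coupled integral equations and found stable trimers in the sawtooth
lattice~\cite{iskin22}. Orso and Singh found them with DMRG, and traced them to exchange
processes at strong coupling~\cite{orso22}. The data of Ref.~\cite{iskin22} suggest that the
flat-band trimer survives down to $U\to0$, where the numerics lose their accuracy. Iskin and
Kele\c{s} then found $(N+1)$-body clusters up to $N=10$, and proposed that $N$ may have no upper
bound~\cite{keles22}. Since the binding energies become very small in both limits, a finite
calculation cannot settle either question. To our knowledge, the exact results on attractive flat
bands~\cite{tovmasyan16,herzog22} rely on a band projection and on the uniform-pairing
condition, which the sawtooth lattice violates.

Here we answer both questions analytically. (i) We give a sufficient condition for a trimer in
one and two dimensions, and prove that the flat-band sawtooth lattice satisfies it for all $U>0$.
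(ii) In the same dimensions we find the necessary and sufficient condition for clusters of any
size to bind at first order in $U$. (iii) Under a nondegeneracy assumption, and for all $U$ below
an $N$-independent value $U_0$, we show that the cluster energies of the unprojected model
approach their limit as $N^{-2/d}$ in $d$ dimensions, and that every $N$ is stable when $d=1$.
This proves the proposal of Ref.~\cite{keles22} for $U<U_0$. We do not compute $U_0$, and the
case of $N\ge3$ with $U>U_0$ remains open.

The paper proceeds as follows. In Sec.~\ref{sec:va} we set up the model and derive the trimer
criterion. In Sec.~\ref{sec:weak} we treat the $U\to0$ limit at fixed $N$, and in
Sec.~\ref{sec:large} we treat all $N$ at fixed $U$. In Sec.~\ref{sec:saw} we apply the results to
the sawtooth lattice, and in Sec.~\ref{sec:conc} we summarize them.

\section{Variational Approach}
\label{sec:va}

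We consider an infinite lattice with sites $x=(S,i)$, where $S$ is one of finitely many
sublattices and $i\in\mathbb{Z}^d$ is the unit cell. The Hamiltonian is $H=H_0-UV$ with $U>0$ and
\begin{align}
H_0=\sum_{xy\sigma}T_{xy}c_{x\sigma}^\dagger c_{y\sigma},\qquad
V=\sum_x n_{x\uparrow}n_{x\downarrow}.
\end{align}
The hopping matrix $T$ is real, symmetric, periodic and of finite range, and it connects the
lattice. Its lowest band is nondegenerate, flat at zero energy, and separated from the other bands
by a gap $\Delta$. We denote the projector onto this band by $P$, and set $\nu_x=P_{xx}$.
There is always exactly one $\downarrow$ fermion, so that $V$ is a projector.

Let $E_N$ be the bottom of the spectrum with $N$ spin-$\uparrow$ fermions. Thus $E_0=0$, while
$E_1<0$ and $E_2$ are the dimer and trimer energies. A remote flat-band fermion costs no energy,
and therefore the binding energy
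\begin{align}
E_N^\mathrm{be}=E_{N-1}-E_N
\end{align}
is nonnegative. We call the cluster stable when $E_N^\mathrm{be}>0$.

A stable cluster is a true bound state, by the standard localization argument~\cite{cycon87}.
For a Hermitian $L$ and a real multiplication operator $\chi$ one has
\begin{align}
\label{eqn:ims}
\chi L\chi=\tfrac12(\chi^2L+L\chi^2)-\tfrac12[\chi,[\chi,L]].
\end{align}
Take a partition $\sum_{m=0}^N\chi_m^2=1$ in the relative coordinates that varies on a scale
$\ell$. Here $\chi_0$ keeps all particles within $2\ell$ of the $\downarrow$ fermion, while
$\chi_m$ keeps particle $m$ farther than $\ell$ from it and is symmetric in the other ones.
Equation~(\ref{eqn:ims}) gives $H\ge E_{N-1}-U\chi_0^2-O(\ell^{-2})$. Since $\chi_0$ has finite
rank at fixed total momentum, the spectrum below $E_{N-1}$ consists of discrete bound-state bands.

For $d\le2$ we use the slowly varying cutoffs that are responsible for weak binding in low
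dimensions~\cite{simon76}. These are finitely supported functions $\chi:\mathbb{Z}^d\to[0,1]$
with $\chi(0)=1$, for which $\delta^2=\sum_{\langle ij\rangle}[\chi(i)-\chi(j)]^2$ is arbitrarily
small. A linear profile works for $d=1$ and a logarithmic one for $d=2$. They obey
\begin{align}
\label{eqn:cut}
1-\chi(l)\le|l|\delta,\quad \sum_i[\chi(i+l)-\chi(i)]^2\le|l|^2\delta^2,
\end{align}
where $|l|$ is the lattice distance.

Next we derive the trimer criterion, assuming $d\le2$ and $\nu_x>0$. Let $P^\tau=e^{-\tau T}$,
which interpolates between the identity and $P$, and define the exponentially decaying kernels
\begin{align}
M_{xy}&=\int_0^\infty d\tau\,e^{\tau E_1}(P_{xy}^\tau)^2,\\
G_{xy}&=\int_0^\infty d\tau\,e^{\tau E_1}P_{xy}^\tau .
\end{align}
The first one is $V(H_0-E_1)^{-1}V$ in the two-body sector, so the dimer energy is fixed by
$U\|M\|=1$. Since $M$ is periodic, nonnegative and irreducible, the Perron--Frobenius theorem
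provides a periodic pair amplitude $\beta_x>0$ with
\begin{align}
\label{eqn:beta}
U\sum_yM_{xy}\beta_y=\beta_x .
\end{align}

In the three-body sector it suffices to find a state $\Gamma=V\Gamma$ with
\begin{align}
F[\Gamma]=\frac{\|\Gamma\|^2}{U}-\langle\Gamma|(H_0-E_1)^{-1}|\Gamma\rangle<0 .
\end{align}
This is the variational form of the integral equations of Ref.~\cite{iskin22}. Indeed, for
$\Psi=(H_0-E_1)^{-1}\Gamma$ and $\gamma=\langle\Gamma|\Psi\rangle>0$, the Schwarz inequality gives
$\langle\Psi|H-E_1|\Psi\rangle\le\gamma-U\gamma^2/\|\Gamma\|^2<0$, and hence $E_2<E_1$.

Our ansatz places a pair on site $x$, and the third fermion in a flat-band orbital that has a node
at $x$. Let $\pi_x=P|x\rangle\langle x|P/\nu_x$ and $Q_x=P-\pi_x$, so that $Q_x$ projects onto
such orbitals. For each site $z$ of the central cell we take
\begin{align}
|\Gamma_z\rangle=\sum_{xy}\beta_xf_x(y)\,
c_{x\downarrow}^\dagger c_{x\uparrow}^\dagger c_{y\uparrow}^\dagger|0\rangle,
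\end{align}
with $f_x=\chi(x)Q_x|z\rangle$, where $\chi$ depends on the cell of $x$. Since $f_x(x)=0$ and
$P^\tau f_x=f_x$, we have $\|\Gamma_z\|^2=\sum_x\beta_x^2\|f_x\|^2$ and
\begin{align*}
\langle\Gamma_z|e^{-\tau H_0}|\Gamma_z\rangle=\sum_{xy}&\beta_x\beta_yP_{xy}^\tau\\
&\times\big[P_{xy}^\tau\langle f_x|f_y\rangle-f_x(y)f_y(x)\big].
\end{align*}
We integrate over $\tau$ and eliminate $1/U$ with Eq.~(\ref{eqn:beta}), which leads to
\begin{align*}
F[\Gamma_z]=\sum_{xy}\beta_x\beta_y
\big[\tfrac12M_{xy}\|f_x-f_y\|^2+G_{xy}f_x(y)f_y(x)\big].
\end{align*}

Now let $\delta\to0$. We write
\begin{align*}
f_x-f_y=[\chi(x)-\chi(y)]Q_x|z\rangle+\chi(y)(\pi_y-\pi_x)|z\rangle .
\end{align*}
The first piece drops out by Eq.~(\ref{eqn:cut}). The second piece and the exchange term decay
away from $z$, so we may set $\chi=1$ in them by dominated convergence. We then sum over $z$, and
use periodicity to put $x$ instead of $z$ in the central cell. With
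$s_{xy}^2=P_{xy}^2/(\nu_x\nu_y)\le1$, the sums over all $z$ are
\begin{align*}
\mathrm{Tr}(\pi_x-\pi_y)^2&=2(1-s_{xy}^2),\\
\langle y|Q_xQ_y|x\rangle&=-P_{xy}(1-s_{xy}^2).
\end{align*}
Thus the trimer is stable whenever
\begin{align}
\label{eqn:crit}
\sum_{x\in\mathrm{cell}}\sum_{y\ne x}\beta_x\beta_y(1-s_{xy}^2)J_{xy}<0,
\end{align}
where $J_{xy}=M_{xy}-G_{xy}P_{xy}$, i.e.,
\begin{align}
\label{eqn:J}
J_{xy}=\int_0^\infty d\tau\,e^{\tau E_1}P_{xy}^\tau\,(P_{xy}^\tau-P_{xy}).
\end{align}
This is our first result. Note that $J_{xy}<0$ for every $U$ if $P_{xy}^\tau$ stays between its
initial value $0$ and its final value $P_{xy}\ne0$.

\section{Weak-Coupling Limit}
\label{sec:weak}

An isolated nondegenerate band of a real Hamiltonian has an orthonormal basis of real and
exponentially localized Wannier functions $w_j(x)$~\cite{nenciu83,brouder07}. Let $u_S(k)$ be the
corresponding normalized Bloch amplitudes, let $a_j^\dagger$ create an $\uparrow$ fermion in
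$w_j$, and set $\bar c_x=\sum_jw_j(x)a_j$. We call an empty $\uparrow$ orbital a hole. Let $\Pi$
project onto the states with all particles in the flat band, and let $\Pi^\perp=1-\Pi$. Such a
state is a collection of $N$-fermion vectors $\Psi_j$, where $j$ is the Wannier orbital of the
$\downarrow$ fermion.

Using $\{\bar c_x,\bar c_x^\dagger\}=\nu_x$ we find $-\Pi V\Pi=K-h$, where
\begin{align}
h(k)&=\sum_S\nu_S|u_S(k)|^2,\\
K_{jj'}&=\sum_xw_j(x)w_{j'}(x)\,\bar c_x\bar c_x^\dagger .
\end{align}
Here $k$ is the momentum of the $\downarrow$ fermion, and $-Uh(k)$ is its Hartree energy in a
filled $\uparrow$ band. The operator $K\ge0$ is its repulsion from the holes, as in flat-band
ferromagnetism~\cite{mielke93}. The same Hartree dispersion was found numerically to govern the
spin polarons of the repulsive model~\cite{zhou26}.

The upper bands can be eliminated exactly. From now on $U\le\Delta/3$ and $-U\le E\le0$, so that
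$\Pi^\perp(H-E)\Pi^\perp\ge\Delta/2$ on the range of $\Pi^\perp$. Let $\mathcal G$ be its inverse
there, and define
\begin{align}
\label{eqn:Heff}
H_\mathrm{eff}(E)=U(K-h)-U^2R,\quad R=\Pi V\mathcal GV\Pi .
\end{align}
Completing the square shows that $H-E$ is congruent to the direct sum of $H_\mathrm{eff}(E)-E$ and
$\Pi^\perp(H-E)\Pi^\perp$. Hence the bottom $\lambda_N(E)$ of the spectrum of $H_\mathrm{eff}(E)$
satisfies
\begin{align}
\label{eqn:fix}
\lambda_N(E_N)=E_N,\quad|\lambda_N(E)-\lambda_N(E')|\le\tfrac12|E-E'|,
\end{align}
where we used $\|\mathcal G\|\le2/\Delta$. In particular
\begin{align}
\label{eqn:first}
0\le Ue_N-E_N\le2U^2/\Delta ,
\end{align}
where $e_N$ is the bottom of the spectrum of $K-h$. Clearly $e_{N+1}\le e_N\le e_1<0$ for $N\ge1$.

Our second result is that, for $d\le2$ and every $N\ge2$,
\begin{align}
\label{eqn:dich}
\lim_{U\to0}\frac{E_N^\mathrm{be}}{U}>0
\quad\Longleftrightarrow\quad h(k)\ \text{is not constant}.
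\end{align}
By Eq.~(\ref{eqn:first}) the limit equals $e_{N-1}-e_N$.

First let $h$ be constant, as it is under the uniform-pairing condition. Then $e_N\ge-h$. The
dimer $\Psi_j=\phi_ja_j^\dagger|0\rangle$ of Refs.~\cite{tovmasyan16,herzog22} has
$\langle K\rangle\to0$ for a slowly varying $\phi$, because $(\bar c_x^\dagger)^2=0$. Therefore
$e_N=-h$ for all $N\ge1$, and nothing beyond the dimer binds at this order.

Now let $h$ be nonconstant. Fix $N\ge1$, set $L=K-h-e_N$, and take a sequence of unit vectors with
$L\Psi\to0$. We claim that $\liminf\langle K\rangle>0$. Otherwise $K\Psi\to0$ and
$(h+e_N)\Psi\to0$ along a subsequence, so the $\downarrow$ momentum concentrates in the set
$\Omega$ where $|h+e_N|<\epsilon$, for any $\epsilon>0$. The fraction $|\Omega|$ of the Brillouin
zone that it occupies vanishes as $\epsilon\to0$, because $h$ is analytic. A $\downarrow$ fermion
that is restricted to $\Omega$ occupies a given site with probability at most $|\Omega|$,
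whatever the positions of the other particles. Hence
$|e_N|=\lim\langle V\rangle\le N|\Omega|\to0$, which contradicts $e_N<0$.

We add a fermion with the trial states $\Phi^i=\chi_ia_i^\dagger\Psi$, where $\chi_i$ multiplies
$\Psi_j$ by $\chi(j-i)$. The key is the sum rule
\begin{align}
\label{eqn:sum}
\sum_ia_i[K,a_i^\dagger]=-K,
\end{align}
which follows from $[\bar c_x\bar c_x^\dagger,a_i^\dagger]=-w_i(x)\bar c_x^\dagger$. We apply
Eq.~(\ref{eqn:ims}) together with $La_i^\dagger=a_i^\dagger L+[K,a_i^\dagger]$, and sum over $i$.
Since $\|L_{jj'}\|$ decays exponentially in $|j-j'|$, Eq.~(\ref{eqn:cut}) bounds the double
commutators by $O(\delta^2)$. Since $\|[K_{jj'},a_i^\dagger]\|$ decays exponentially in both
$|i-j|$ and $|j-j'|$, replacing $\chi_i^2$ by $1$ in the commutator term costs $O(\delta)$. Thus
\begin{align*}
\sum_i\langle\Phi^i|L|\Phi^i\rangle\le-\langle K\rangle+O(\delta)+\|L\Psi\|\sum_l\chi(l)^2 .
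\end{align*}
This is negative if we first choose $\delta$ small and then go far along the sequence. Hence
$e_{N+1}<e_N$, which proves Eq.~(\ref{eqn:dich}).

\section{Large Clusters}
\label{sec:large}

Equation~(\ref{eqn:dich}) makes each cluster stable in its own range of $U$. This range could
shrink to zero as $N$ grows, because the error in Eq.~(\ref{eqn:first}) eventually exceeds the
binding energy. To exclude this, we assume that $h$ has a unique maximum $k_0$, that its Hessian
is nonsingular there, and that
\begin{align}
\label{eqn:hyp}
\sum_S|u_S(k_0)|^2|u_S(k)|^2>0\quad\text{for all }k .
\end{align}
Our third result is that there are constants $U_0,c,C>0$ such that, for all $0<U<U_0$ and all
$N\ge1$,
\begin{align}
\label{eqn:law}
cUN^{-2/d}&\le E_N-E_\infty\le CUN^{-2/d},\\
\label{eqn:all}
E_N^\mathrm{be}&\ge cUN^{-3}\quad\text{if }d=1,
\end{align}
where $E_\infty=\lim_NE_N$. Equation~(\ref{eqn:law}) implies that infinitely many clusters are
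stable in any dimension, and that the exponent in Eq.~(\ref{eqn:all}) cannot be lowered.
Physically the $\downarrow$ fermion is confined to a filled droplet of $N$ cells, much like the
carrier in a Nagaoka polaron~\cite{white01}. Below, $c$, $C$ and $\kappa$ are positive constants
that may change from line to line but never depend on $N$, $U$ or $E$.

\subsection{Effective Hamiltonian}

We first show that the upper bands only renormalize the dispersion and add a weak interaction with
nearby holes. Let $\mathcal C_{jr}$ be the cube of radius $r$ around cell $j$. Let $p_{jr}$
project onto the configurations in which this cube contains both the $\downarrow$ fermion and at
least one hole. We call an operator $Z=\sum_{j,r}Z_{jr}$ short-ranged if $Z_{jr}$ is the translate
of a Hermitian $Z_{0r}$, acts only on the $\uparrow$ orbitals in $\mathcal C_{jr}$, conserves
their particle number, and satisfies
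\begin{align}
Z_{jr}=p_{jr}Z_{jr}p_{jr},\qquad\|Z_{jr}\|\le Ce^{-\kappa r}.
\end{align}
Expanding $\bar c_x\bar c_x^\dagger$ in $a_ia_{i'}^\dagger$ shows that $K$ is short-ranged. We
claim that
\begin{align}
\label{eqn:R}
R=\Sigma(k)+Y,
\end{align}
where $Y$ is short-ranged, and $\Sigma(k)$ is real and even, with Fourier coefficients bounded by
$Ce^{-\kappa|l|}$.

To see this, write $\mathcal G=\Pi^\perp\mathcal M^{-1}$ with
\begin{align*}
\mathcal M=H_0+\Delta\Pi-U\Pi^\perp V\Pi^\perp-E\ge\Delta/2 .
\end{align*}
Following Combes and Thomas~\cite{combes73}, we conjugate $\mathcal M$ with $e^{\kappa\varphi}$,
where $\varphi$ is a bounded function of the $\downarrow$ position with Lipschitz constant one.
This affects only the $\downarrow$ hopping and $\Pi$, and changes $\mathcal M$ by $O(\kappa)$
uniformly in $N$. Thus, for a small $\kappa$, the blocks of $\mathcal G$ between the $\downarrow$
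positions $y$ and $y'$ obey $\|\mathcal G_{yy'}\|\le Ce^{-\kappa|y-y'|}$.

Next, $a_i^\dagger$ commutes with $H_0$ and $\Pi$, so that
$[\mathcal G,a_i^\dagger]=U\mathcal G[V,a_i^\dagger]\mathcal G$. When the $\downarrow$ fermion is
at $y$, the commutator $[V,a_i^\dagger]$ equals $w_i(y)c_{y\uparrow}^\dagger$. Every term of
$[R,a_i^\dagger]$ contains one such factor, joined to $j$ and $j'$ by exponentially decaying
kernels. Therefore $\|R_{jj'}\|\le Ce^{-\kappa|j-j'|}$ and
\begin{align}
\label{eqn:comm}
\|[R_{jj'},a_i^\dagger]\|+\|[R_{jj'},a_i]\|\le Ce^{-\kappa|i-j|-\kappa|i-j'|}.
\end{align}

We turn this into a local expansion by the usual averaging~\cite{nachtergaele18}. For an orbital
$i$, we average $R_{jj'}$ over conjugation by the identity, by its two Majorana operators, and by
their product. This map is a contraction that preserves number conservation. Its output commutes
with $a_i$ and $a_i^\dagger$, and differs from its input by at most a constant times
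Eq.~(\ref{eqn:comm}). Averaging over all $i\notin\mathcal C_{jr}$ thus gives an operator on
$\mathcal C_{jr}$ that is within $Ce^{-\kappa(r+|j-j'|)}$ of $R_{jj'}$. Taking successive
differences in $r$, we get $R_{jj'}=\sum_rX_{jj'}^r$, with $X_{jj'}^r$ supported in
$\mathcal C_{jr}$ and bounded in the same way.

On a filled cube $X_{jj'}^r$ acts as a number, since it conserves the particle number. These
numbers add up to $\Sigma$, and the remainders vanish unless the cube contains a hole. As $R$ is
real and symmetric, we may keep the real symmetric part of every term. This proves
Eq.~(\ref{eqn:R}).

\subsection{Cluster energies}

Since $h$ is even, $k_0$ is equivalent to $-k_0$. It therefore remains a critical point of the
even function $-h-U\Sigma$, and for small $U$ it is its unique and nondegenerate minimum. We
denote the minimum value by $\lambda_\infty(E)/U$, and move $k_0$ to the origin with the signs
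$e^{ik_0\cdot j}=\pm1$. Then
\begin{align}
\mathcal H=\frac{H_\mathrm{eff}(E)-\lambda_\infty(E)}{U}=\varepsilon(k)+K-UY .
\end{align}
We compare $\mathcal H$ with the operators $D$ and $W$ that are defined by
\begin{align}
\langle D\rangle=\sum_{\langle jj'\rangle}\|\Psi_j-\Psi_{j'}\|^2,\quad
\langle W\rangle=\sum_j\|a_j^\dagger\Psi_j\|^2 .
\end{align}
Here $cD\le\varepsilon\le CD$, and $W$ projects onto the configurations in which the $\downarrow$
fermion sits on a hole. The triangle inequality gives
$\sum_j\|a_{j+l}^\dagger\Psi_j\|^2\le2\langle W\rangle+2|l|^2\langle D\rangle$, and hence
\begin{align}
\label{eqn:p}
\sum_jp_{jr}\le C(1+r)^{2d+2}(D+W).
\end{align}
Consequently $\pm Z\le C(D+W)$ for every short-ranged $Z$.

Conversely, $K$ and $D$ control $W$. We have
\begin{align*}
\langle K\rangle=\sum_x\Big\|\sum_{ij}w_i(x)w_j(x)e^{ik_0\cdot j}a_i^\dagger\Psi_j\Big\|^2 .
\end{align*}
Replacing $\Psi_j$ by $\Psi_i$ changes the square root of this expression by at most
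$C\langle D\rangle^{1/2}$. The sum over $j$ then becomes a Bloch wave of modulus $|u_S(k_0)|$. By
Parseval's identity, what is left is the Brillouin-zone average of
$\sum_S|u_S(k_0)|^2|u_S(k)|^2\|\xi(k)\|^2$, where $\xi(k)$ is the Fourier transform of
$a_i^\dagger\Psi_i$. By Eq.~(\ref{eqn:hyp}) this is at least $c\langle W\rangle$. Thus
$W\le C(K+D)$, and for $U$ below an $N$-independent value we obtain
\begin{align}
\label{eqn:comp}
c(D+W)\le\mathcal H\le C(D+W).
\end{align}

The operator $D+W$ conserves the set $X$ of the $N$ occupied cells. It describes one particle in a
potential that is $0$ on $X$ and $1$ elsewhere. If $X$ contains a cube of side
$\lfloor N^{1/d}\rfloor$, a product of sine waves has an energy of at most $CN^{-2/d}$. For the
lower bound we tile the lattice with cubes of side $\lceil(2N)^{1/d}\rceil$. At least half of each
cube consists of holes for any $X$, so the Poincar\'e inequality in each cube gives
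$D+W\ge cN^{-2/d}$.

Hence $\lambda_N(E)-\lambda_\infty(E)$ lies between $cUN^{-2/d}$ and $CUN^{-2/d}$. In particular
Eq.~(\ref{eqn:fix}) also holds for $N=\infty$. It follows that $E_N-E_\infty$ is within a factor
of two of $\lambda_N(E_N)-\lambda_\infty(E_N)$, which proves Eq.~(\ref{eqn:law}).

\subsection{Binding energy in one dimension}

To prove Eq.~(\ref{eqn:all}) we stretch the droplet by inserting a filled cell far from all holes.
Let $d=1$, $E=E_N$ and $N\ge N_0$, where $N_0$ is large and independent of $U$. Let $\lambda$ be
the bottom of the spectrum of $\mathcal H$, which is of order $N^{-2}$.

It is convenient to make the hopping nearest-neighbor first. Being even and analytic,
$\varepsilon$ is an analytic function of $D=2-2\cos k$, with $\varepsilon\ge cD$. For small
$\lambda$ it therefore factorizes as
\begin{align}
\varepsilon(k)-\lambda=\zeta(k)(D-\mu),\qquad cN^{-2}\le\mu\le CN^{-2},
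\end{align}
where $\zeta\ge c$ on the real axis, and $\zeta$ is analytic and bounded in a fixed strip. The
kernels of $\zeta^{\pm1/2}$ decay exponentially and move only the $\downarrow$ fermion. Thus
\begin{align}
L=\zeta^{-1/2}(\mathcal H-\lambda)\zeta^{-1/2}=D+Z-\mu
\end{align}
with a short-ranged $Z$. We apply $\zeta^{1/2}$ to approximate ground states of $\mathcal H$ and
normalize. By Eqs.~(\ref{eqn:p}) and~(\ref{eqn:comp}), this gives unit vectors $\psi$ with
$\|L\psi\|$ arbitrarily small and
\begin{align}
\label{eqn:small}
\langle\psi|D+W|\psi\rangle\le C\mu .
\end{align}

We write their amplitudes as $\psi(X,j)$, where $X=\{x_1<\dots<x_N\}$ are the occupied cells. In
this ordered basis, the matrix elements of $Z_{jr}$ do not depend on the occupations outside the
interval $\mathcal C_{jr}$. Let $\ell=N^{1/4}$, and let $d_m(X)$ be the distance from $x_m$ to the
nearest hole. Define $\theta_m(X)$ to be $0$ for $d_m\le\ell$, to be $1$ for $d_m\ge2\ell$, and to
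be linear in $d_m$ in between.

The cutoffs $\theta_m$ cost little energy. They commute with $D$ and $p_{jr}$. Fix the occupations
outside $\mathcal C_{jr}$, and suppose that this interval contains a hole. As the occupations
inside vary, $d_m$ changes by at most $2r$, and so $\theta_m$ changes by at most $2r/\ell$.
Moreover $\theta_m$ does not change at all unless $x_m$ is within $2\ell$ of the interval, which
leaves at most $4\ell+2r+1$ values of $m$. Therefore
\begin{align*}
\sum_m\big|\langle[\theta_m,[\theta_m,Z_{jr}]]\rangle\big|
\le\frac{C(1+r)^3e^{-\kappa r}}{\ell}\langle p_{jr}\rangle .
\end{align*}
Equations~(\ref{eqn:ims}), (\ref{eqn:p}) and~(\ref{eqn:small}) now give, for
$\psi_m=\theta_m\psi$,
\begin{align}
\label{eqn:cost}
\sum_{m=1}^N\langle\psi_m|L|\psi_m\rangle\le C\mu/\ell+N\|L\psi\| .
\end{align}

Next we duplicate the cell $x_m$. Let
\begin{align*}
X^m=\{x_1,\dots,x_m,x_m+1,x_{m+1}+1,\dots,x_N+1\},
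\end{align*}
and define a state with $N+1$ spin-$\uparrow$ fermions by
\begin{align}
\Phi_m(X^m,j)=
\begin{cases}
\psi_m(X,j),&j\le x_m,\\
\psi_m(X,j-1),&j>x_m,
\end{cases}
\end{align}
with zero amplitude on all other configurations. The map $X\to X^m$ is injective, and we compare
the three terms of $L$ in $\Phi_m$ and $\psi_m$.

First, the expectation value of $D$ is unchanged, because the inserted bond joins two equal
amplitudes.

Second, the terms $Z_{jr}$ with $2r\le\ell$ contribute the same total to both states. Such a term
acts only if its interval contains a hole. Since $d_m>\ell$, the interval then lies entirely to
the left or entirely to the right of the duplicated cell, and the insertion either leaves it alone
or translates it by one cell. The remaining terms of $Z$ have a total norm of at most
$Ce^{-\kappa\ell}$.

Third, the squared norm increases by $\sum_X|\psi_m(X,x_m)|^2$. The sum of these increments over
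$m$ is at most one. It is at least the probability in $\psi$ that there is no hole within $2\ell$
of the $\downarrow$ fermion. By Eqs.~(\ref{eqn:p}) and~(\ref{eqn:small}), this probability is at
least $1-C\ell^4\mu\ge1-C/N$.

Combining these facts with Eq.~(\ref{eqn:cost}), we find
\begin{align*}
\sum_m\langle\Phi_m|L|\Phi_m\rangle\le&-\mu\,(1-C/N-C/\ell)\\
&+CNe^{-\kappa\ell}+N\|L\psi\| .
\end{align*}
The right-hand side is below $-\mu/2$ when $N_0$ is large and $\|L\psi\|$ is small enough. Since
$\sum_m\|\Phi_m\|^2\le N+1$, one of the $\Phi_m$ has a Rayleigh quotient below $-\mu/(2N+2)$.
Undoing the transformation by $\zeta\ge c$ gives
\begin{align}
\lambda_{N+1}(E_N)\le E_N-cUN^{-3},
\end{align}
and Eq.~(\ref{eqn:fix}) turns this into $E_{N+1}^\mathrm{be}\ge\frac23cUN^{-3}$. The finitely many
clusters with $N\le N_0$ are covered by Eqs.~(\ref{eqn:first}) and~(\ref{eqn:dich}) after
decreasing $U_0$ and $c$. This completes the proof of Eq.~(\ref{eqn:all}).

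\section{Sawtooth Lattice}
\label{sec:saw}

As in Ref.~\cite{iskin22}, neighboring $A$ sites are coupled by $t$, and each $B$ site is coupled
to its two $A$ neighbors by $t'$. At the flat-band point $t'=\sqrt2t$ we set $t=1$, and shift the
energies by $2t$, so that
\begin{align}
T(k)=\begin{pmatrix}2+2\cos k&\sqrt2(1+e^{-ik})\\ \sqrt2(1+e^{ik})&2\end{pmatrix}.
\end{align}
The bands are $0$ and $\omega(k)=4+2\cos k$. The flat one has
$(u_A,u_B)=(\sqrt2,-1-e^{ik})/\sqrt{\omega}$, which gives $\nu_A=1/\sqrt3$, $\nu_B=1-1/\sqrt3$ and
\begin{align}
h(k)=\nu_B+\frac{2/\sqrt3-1}{2+\cos k}.
\end{align}
This function has a unique nondegenerate maximum at $k_0=\pi$, and the sum in Eq.~(\ref{eqn:hyp})
equals $1/(2+\cos k)\ge1/3$. Thus Eqs.~(\ref{eqn:law}) and~(\ref{eqn:all}) apply, with
$E_\infty=-U/\sqrt3+O(U^2)$. In particular all clusters are stable for $0<U<U_0$.

For the trimer we can remove the restriction on $U$, by showing that $J_{xy}<0$ for all $x\ne y$.
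We have $dP^\tau/d\tau=-T(k)e^{-\tau\omega(k)}$. The Fourier coefficients of $e^{-\tau\omega}$ are
$(-1)^rb_r(\tau)$, where $b_r=e^{-4\tau}I_r(2\tau)$ and $I_r$ is a modified Bessel function. Up to
a constant sign, $dP_{xy}^\tau/d\tau$ is therefore $2b_r$ for two $B$ sites, and
$\sqrt2(b_r-b_{r+1})$ for an $A$ and a $B$ site. Neither changes sign, because $I_r$ decreases
strictly with $|r|$. For these pairs $P_{xy}^\tau$ is monotonic, and $J_{xy}<0$.

Two $A$ sites at a distance $r\ge1$ require more care, since $P_{xy}^\tau$ can overshoot its
limit. Using $\dot b_r=b_{r+1}+b_{r-1}-4b_r$, we find that $\eta_r=(-1)^rP_{xy}^\tau$ is
\begin{align}
\eta_r(\tau)=b_r(\tau)+2\int_0^\tau d\tau'\,b_r(\tau')\ge0 .
\end{align}
The Laplace transform of $b_r$ at $s$ is $\xi^r/\sqrt{(s+4)^2-4}$, where
$\xi=[s+4-\sqrt{(s+4)^2-4}]/2$ is that of $b_1/\tau$. With $\rho=2-\sqrt3$, this shows that
$g_r=\int_0^\infty d\tau\,b_r=\rho^r/\sqrt{12}$. It also shows that $\eta_{r+1}$ is the
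convolution of $\eta_r$ with the positive function $b_1/\tau$, whose integral is $\rho$.

The integrand of Eq.~(\ref{eqn:J}) is $e^{\tau E_1}\eta_r(\eta_r-2g_r)$. Let $\tau_1$ be the first
time at which $\eta_r=2g_r$. If there is no such time then $J_{xy}<0$ directly. Otherwise, since
$e^{\tau E_1}$ decreases,
\begin{align}
\label{eqn:Jpm}
J_{xy}\le e^{\tau_1E_1}(j_+-j_-),
\end{align}
where $j_-=\int_0^{\tau_1}d\tau\,\eta_r(2g_r-\eta_r)$, and $j_+$ is the integral of the positive
part of $\eta_r(\eta_r-2g_r)$. Neither depends on $U$.

To bound $j_-$ we note that $\eta_1(0)=0$, $\dot\eta_1(0)=1$ and
\begin{align*}
\ddot\eta_1+6\dot\eta_1=\frac2\pi\int_{-\pi}^\pi dk\,\cos k\,\sin^2k\;e^{-\tau\omega(k)}\le0,
\end{align*}
where the sign follows by pairing $k$ with $\pi-k$. Thus $\dot\eta_1+6\eta_1\le1$, and convolution
gives $\dot\eta_r\le\rho^{r-1}-6\eta_r$. The right-hand side is positive up to $\tau_1$, because
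$12g_1=1-\rho^2<1$. Therefore
\begin{align}
\frac{j_-}{\rho^{2r-2}}&\ge\int_0^{2g_1}d\eta\,\frac{\eta(2g_1-\eta)}{1-6\eta}\nonumber\\
&=\frac{1-\rho^4+4\rho^2\ln\rho}{432}>1.42\times10^{-3}.
\label{eqn:jm}
\end{align}

To bound $j_+$ we use the Bessel equation for $\phi(z)=I_r'(z)/I_r(z)$, which reads
$\phi'=1+r^2/z^2-\phi/z-\phi^2$. For $r\ge1$ it implies $\phi'\ge1-5\phi^2/4$, and this is positive
at $\phi=8/9$. Since $\phi\to+\infty$ as $z\to0$, we conclude that $\phi>8/9$ for all $z>0$. Hence
$\dot b_r\ge-20b_r/9$, and the tail $v_r=\int_\tau^\infty d\tau'\,b_r$ obeys $v_r\ge9b_r/20$. It
follows that $\eta_r-2g_r=b_r-2v_r$ is at most $b_r/10$, and also at most $2v_r/9$. Using
$b_r=-\dot v_r$ we obtain
\begin{align}
j_+&\le\int_0^\infty d\tau\,\Big(2g_r+\frac{2v_r}{9}\Big)\frac{b_r}{10}
=\frac{19}{90}g_r^2\nonumber\\
&<1.27\times10^{-3}\,\rho^{2r-2}.
\label{eqn:jp}
\end{align}

Equations~(\ref{eqn:Jpm})--(\ref{eqn:jp}) give $J_{xy}<0$ for the $A$ sites as well. As
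$s_{xy}^2=\rho^{2r}<1$ for these pairs, the inequality in Eq.~(\ref{eqn:crit}) is strict. Thus the
flat-band trimer is stable for every $U>0$, and by Eq.~(\ref{eqn:dich}) its binding energy is
linear in $U$ as $U\to0$. At fixed $N$ the Hamiltonian is norm-continuous in the hoppings, so each
of the stable clusters also survives a sufficiently small detuning of $t'/t$.

It is instructive to compare this with the Creutz ladder~\cite{creutz99}, for which
$T=2+\sum_j[(|A_j\rangle+|B_j\rangle)(\langle A_{j+1}|-\langle B_{j+1}|)+\mathrm{H.c.}]$ in a real
gauge. Both of its bands are flat, so that $P_{xy}^\tau=(1-e^{-4\tau})P_{xy}$ for $x\ne y$, and
$s_{xy}^2=1/4$ on the bonds. Equation~(\ref{eqn:crit}) again gives a stable trimer for every
$U>0$. However $h=1/2$ is constant, and the binding energy is at most of order $U^2$ at weak
coupling. This trimer is therefore absent from the band-projected model.

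\section{Conclusion}
\label{sec:conc}

In summary, we proved that the flat-band sawtooth lattice has a stable trimer at every attraction,
and a stable $(N+1)$-body cluster for every $N$ throughout a common range of weak attractions.
These statements concern the full two-band model on the infinite lattice, and they reach the two
limits, $U\to0$ and $N\to\infty$, that were inaccessible to the earlier
calculations~\cite{iskin22,orso22,keles22}. More generally, in one and two dimensions the
dispersion of the Hartree energy decides whether a flat band binds clusters at first order in $U$.
Under the assumptions of Sec.~\ref{sec:large} the cluster energies converge as $N^{-2/d}$, so that
infinitely many clusters are stable in any dimension.

Several questions remain. Our proof does not cover the sawtooth clusters with $N\ge3$ beyond weak
coupling, where the evidence is still numerical~\cite{keles22}. For $d\ge2$ it does not exclude
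that some values of $N$ are skipped at fixed $U$. It would also be interesting to treat flat bands
that touch a dispersive band, as in the Kagome lattice, and to find out whether the clusters bind
to each other when more than one $\downarrow$ fermion is present.

\end{document}
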